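\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pb}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{How Likely is a Blow-up? A Phase Transition and Exact Asymptotics in a Conditional McKean--Vlasov Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the probability of a blow-up in the mean-field model of contagion with common noise. Ledger and S{\o}jmark showed that it lies strictly between zero and one for a Dirac initial condition. We treat arbitrary initial laws and find an explicit critical correlation at which blow-ups become certain. For all but countably many feedback parameters this threshold is sharp, and a counterexample shows that the exceptions cannot be removed. As a consequence, we characterise the initial laws for which the conclusion of Ledger and S{\o}jmark holds. We also obtain the exact asymptotics of the blow-up probability for a system started far from the origin, and the sharp logarithmic asymptotics of the probability of avoiding a blow-up under strong feedback.
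\end{abstract}

\section{Introduction}

This paper is concerned with the likelihood of a macroscopic cascade in the conditional McKean--Vlasov problem
\begin{equation}\label{MV}\tag{MV}
\begin{cases}
X_t=X_0+\sqrt{1-\rho^2}\,B_t+\rho B^0_t-\alpha L_t,\\[2pt]
L_t=\P(\tau\le t\mid B^0),\\[2pt]
\tau=\inf\{t\ge0:X_t\le0\}.
\end{cases}
\end{equation}
The starting point $X_0$ has law $\nu_0$ on $(0,\infty)$, the processes $B$ and $B^0$ are Brownian motions, and all three are independent. The parameters are the feedback strength $\alpha>0$ and the correlation $\rho\in(0,1)$. A jump of the loss process $L$ is called a \emph{blow-up}, and we write
\[
\pb:=\P(L\text{ has a blow-up}).
\]
Ledger and S{\o}jmark \cite[Thm.~2.1(ii)]{LS} proved that, if $\nu_0=\delta_{x_0}$, then $0<\pb<1$ for every $\alpha$ and $\rho$. We strengthen this theorem in two ways.

Firstly, we remove the assumption on the initial law (see Theorem \ref{thm:phase}). From the heat flow of $\nu_0$ we define a non-increasing function $\alpha\mapsto\rho_c(\alpha)\in[0,1]$, and we prove that
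\[
\pb<1\quad\text{if }\rho<\rho_c(\alpha),\qquad\qquad \pb=1\quad\text{if }\rho>\rho_c(\alpha-),
\]
while $\pb=0$ exactly when $\nu_0$ has a density bounded by $\alpha^{-1}$. This gives a necessary and sufficient condition on $\nu_0$ for having $0<\pb<1$ at all parameter values (Corollary \ref{cor:iff}). We do not decide the cases $\rho_c(\alpha)\le\rho\le\rho_c(\alpha-)$, which form a monotone curve in the $(\alpha,\rho)$-plane. We do show that the criterion becomes false if $\rho_c(\alpha-)$ is replaced by $\rho_c(\alpha)$.

Secondly, we determine the size of $\pb$ (see Theorems \ref{thm:far} and \ref{thm:strong}). Let $\Phi$ be the standard normal distribution function. For $\nu_0=\delta_{x_0}$ and fixed $\rho$, the results read
\begin{align}
\pb&\sim 2\,\Phi\Bigl(-\frac{\sqrt{2\pi(1-\rho^2)}}{\rho}\Bigl(\frac{x_0}{\alpha}-\frac12\Bigr)\Bigr)&&\text{as }x_0/\alpha\to\infty,\label{eq:dirac1}\\
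\log(1-\pb)&\sim-\frac{1-\rho^2}{4\rho^2}\,\log^2(\alpha/x_0)&&\text{as }x_0/\alpha\to0,\label{eq:dirac2}
\end{align}
where $\sim$ means that the ratio tends to one.

\subsection{Applications and related literature}

With $\rho=0$, problems of the form \eqref{MV} describe integrate-and-fire neurons \cite{DIRT}, default contagion among banks \cite{HLS,NS}, and the freezing of a supercooled liquid \cite{DNS}. The common noise represents a shared stimulus or a shared exposure. In the financial interpretation, $\pb$ is the probability of a systemic crisis, and \eqref{eq:dirac1} is a closed-form approximation of it for a well capitalised system.

For $\rho>0$, global solutions were obtained in \cite{LS} as limit points of a particle system, in \cite{HPRRS} as limits of models with smoothed feedback, and in \cite{LS24} as minimal solutions. Our arguments treat one path of the common noise at a time and do not use uniqueness. In particular, they apply to every limit point of the particle system of \cite{LS} with constant coefficients.

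\subsubsection*{Results on the occurrence of blow-ups}

When $\rho=0$, a blow-up occurs if $\E X_0<\alpha/2$ \cite{HLS}, and conditions which exclude it can be found in \cite{BGTZ,BH}. When $\rho>0$, it is shown in \cite[Props.~2.9 and 2.10]{LS} that $\pb<1$ if $X_0>x_\star$ for some constant $x_\star>0$, and that $\pb>0$ if also $\E X_0<x_\star+\alpha/2$. The closest later work is \cite{LS24}. For bounded initial densities, it proves that $\pb>0$ if the density exceeds $\alpha^{-1}$ at a point of right-continuity. Densities below $\alpha^{-1}$ give no blow-ups \cite{LS20,LS24}. Our criterion for $\pb=0$ is therefore only an extension of these results to general laws. We know of no earlier criterion for $\pb=1$ that depends on $\rho$, and of no earlier asymptotics for $\pb$.

We take three ideas from \cite{LS}: bounding the density by the free heat flow, comparing solutions by a no-crossing argument, and confining the common noise to a tube. We replace the moment argument of \cite{HLS,LS} by two local mechanisms for forcing a jump, which are given in Lemma \ref{lem:force} and in the proof of Theorem \ref{thm:far}.

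\subsection{Overview of the paper}

Section \ref{sec:phase} introduces the critical correlation, develops the pathwise estimates, and proves the phase transition. Section \ref{sec:size} contains the two asymptotic results. In Section \ref{sec:counter} we construct the counterexample and comment on the existence of solutions for general initial laws.

\section{On the certainty of blow-ups}\label{sec:phase}

By a \emph{solution} we mean an increasing c\`adl\`ag process $L$, with $L_0=0$, which satisfies \eqref{MV} and, almost surely,
\begin{equation}\label{eq:min}
\Delta L_t\le\inf\{x>0:\nu_{t-}([0,\alpha x])<x\}\qquad\text{for all }t>0,
\end{equation}
where $\nu_{t-}=\P(X_{t-}\in\cdot\,,\,t\le\tau\mid B^0)$. The minimality constraint of \cite{LS} asks for equality in \eqref{eq:min}, but we only need the inequality. We also allow the conditioning to be on any larger $\sigma$-algebra that is independent of $(X_0,B)$. This covers the relaxed solutions of \cite[Def.~3.1]{LS}.

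We call $\alpha$ \emph{admissible} if $\alpha\nu_0([0,x])<x$ for arbitrarily small $x>0$. Otherwise the minimality constraint prescribes a jump at time zero, so we only consider admissible $\alpha$. Solutions then exist (see Section \ref{sec:exist}). Every statement about $\pb$ holds for all solutions, and all estimates are uniform over solutions.

\subsection{A critical correlation}

Let $p_t$ be the centred Gaussian density of variance $t$. For $t>0$ and $y\in\R$, set
\begin{equation}\label{eq:hFG}
h(t,y):=\alpha\,\E\,p_t(y-X_0),\quad F(t,y):=\int_{-\infty}^yh(t,z)\,dz,\quad G(t,y):=y-F(t,y).
\end{equation}
These functions solve the heat equation, and $\partial_yG=1-h$. Define
\begin{equation}\label{eq:H}
\xi(t):=\min\{y:h(t,y)\ge1\},\qquad H(t):=G(t,\xi(t))=\max_{y\le\xi(t)}G(t,y),
\end{equation}
with $H(t):=\infty$ if $h(t,\cdot)<1$ everywhere. One can think of $H(t)$ as the size of the shock which, once amplified by contagion, brings a freely diffused population to the brink of a cascade. We compare it with the Brownian scale by setting
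\[
m_n:=\inf\bigl\{H(t)^+/\sqrt t:\ 2^{-n-1}<t\le2^{-n}\bigr\}
\]
and, in the spirit of the Kolmogorov--Petrovsky test,
\begin{equation}\label{eq:gamma}
\gamma(\alpha):=\inf\Bigl\{c>0:\sum_{n\ge0}e^{-c\,m_n^2/2}<\infty\Bigr\}\in[0,\infty],\qquad\rho_c(\alpha):=\frac1{\sqrt{1+\gamma(\alpha)}}.
\end{equation}
Increasing $\alpha$ lowers $\xi$ and $G$, and hence $H$. Thus $\rho_c$ is non-increasing, and $\rho_c(\alpha-)=\rho_c(\alpha)$ for all but countably many $\alpha$.

\begin{thm}[Phase transition]\label{thm:phase}
Let $\nu_0$ be any probability measure on $(0,\infty)$, let $\alpha$ be admissible, and let $\rho\in(0,1)$.
\begin{itemize}
\item[(i)] We have $\pb=0$ if and only if $\alpha\nu_0\le\mathrm{Leb}$.
\item[(ii)] If $\rho<\rho_c(\alpha)$, then $\pb<1$. Moreover, $L$ is almost surely continuous on some random interval $[0,\delta]$ with $\delta>0$.
\item[(iii)] If $\rho>\rho_c(\alpha-)$, then $\pb=1$. Moreover, almost surely, $L$ has infinitely many blow-ups in $(0,\delta]$ for every $\delta>0$.
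\end{itemize}
\end{thm}

The proof occupies the next three subsections. We first record a consequence and an example.

\begin{cor}[Laws with non-trivial blow-up]\label{cor:iff}
The following are equivalent.
\begin{itemize}
\item[(a)] Every $\alpha>0$ is admissible, and $0<\pb<1$ for all $\alpha>0$ and $\rho\in(0,1)$.
\item[(b)] The law $\nu_0$ does not have a bounded density, and the series in \eqref{eq:gamma} converges for all $\alpha>0$ and $c>0$.
\end{itemize}
\end{cor}

\begin{proof}
The series condition says that $\rho_c\equiv1$. By Theorem \ref{thm:phase}, it only remains to check that this implies admissibility. Suppose that $\alpha\nu_0([0,x])\ge x$ on $[0,\delta]$. For the parameter $4\alpha$, integration by parts gives $h(t,0)\ge4\int_0^\delta x|p_t'(x)|dx$, which tends to $2$ as $t\downarrow0$. Hence $H(t)\le0$ for small $t$, and $\rho_c(4\alpha)=0$.
\end{proof}

\begin{example}[An explicit critical curve]\label{ex:curve}
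Let $\nu_0$ give mass $q_k:=2^{-k}/\sqrt{\log k}$ to the point $2^{-k}$, for each $k\ge2$, and the remaining mass to the point $1$. Then $\nu_0([0,x])=o(x)$ as $x\downarrow0$, so the standing Assumption 3.4 of \cite{LS} holds for every $\alpha$. We claim that
\[
\rho_c(\alpha)=(1+\alpha^2/\pi)^{-1/2}.
\]
Put $t_k:=\alpha^2q_k^2/2\pi$. Then $h(t_k,2^{-k})\ge1$, so $H(t_k)\le2^{-k}=\alpha^{-1}\sqrt{2\pi t_k\log k}$. This gives $\gamma(\alpha)\ge\alpha^2/\pi$.

Conversely, fix a small $\eps>0$, and let $(1+\eps)t_{k+1}\le t\le(1+\eps)t_k$ and $y\le(1-\eps)2^{-k}$. Since $\sqrt t=o(2^{-k})$, the atoms at or above $2^{-k}$ contribute $o(1)$ to $h(t,y)$ as $k\to\infty$. The atom at $2^{-k-1}$ contributes at most $(1+\eps)^{-1/2}$, and so do all the remaining atoms together. One of these two contributions is $o(1)$, because the two groups are $2^{-k-2}$ apart. For large $k$ we thus have $h(t,y)<1$, and so $H(t)\ge G(t,(1-\eps)2^{-k})\ge(1-2\eps)2^{-k}$. Each $k$ accounts for boundedly many dyadic intervals, so letting $\eps\downarrow0$ gives $\gamma(\alpha)\le\alpha^2/\pi$.
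\end{example}

\subsection{Preliminary estimates}\label{sec:prelim}

From now on we write $\kappa:=\rho/\sqrt{1-\rho^2}$. After the time change $t\mapsto t/(1-\rho^2)$, the idiosyncratic noise is a standard Brownian motion, still called $B$, and the common noise is $\kappa W$ for a standard Brownian motion $W$. Note that $\rho<\rho_c(\alpha)$ is equivalent to $\kappa^{-2}>\gamma(\alpha)$.

Conditioning turns \eqref{MV} into the following deterministic problem. We are given a continuous path $w$ and a random variable $Z\ge0$, independent of $B$, with $Z+w_0>0$. Put $Y_t:=Z+B_t$ and, for a c\`adl\`ag function $b$,
\[
\Gamma_t[b]:=\alpha\,\P(Y_u\le b_u\text{ for some }u\le t).
\]
The function $\Lambda:=\alpha L$ and the \emph{front} $s:=\Lambda-w$ satisfy $\Lambda_0=0$ and
\begin{equation}\label{eq:path}
\Lambda_t=\Gamma_t[s],\qquad\Delta\Lambda_t\le\inf\{x>0:\alpha\,\P(t\le\tau,\ Y_t\le s_{t-}+x)<x\},
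\end{equation}
where $\tau=\inf\{t:Y_t\le s_t\}$. We take $Z=X_0$ and $w=\kappa W$, except in Section \ref{sec:far}, where we move a constant from $X_0$ to $w$. The functions in \eqref{eq:hFG} and \eqref{eq:H} are always defined with $Z$ in place of $X_0$, so $h(t,\cdot)$ is $\alpha$ times the density of $Y_t$.

\begin{lem}[Constraints on the front]\label{lem:front}
For all $t>0$ we have
\begin{equation}\label{eq:front}
G(t,s_t)\ge-w_t.
\end{equation}
If $\Lambda$ jumps at time $t$, then $y:=s_{t-}$ satisfies
\begin{equation}\label{eq:atjump}
h(t,y)\ge1\qquad\text{and}\qquad-w_t\ge G(t,y)-\alpha\bigl(1-1/h(t,y)\bigr).
\end{equation}
In that case we also have $t\le\alpha^2/2\pi$, $y\ge-\alpha$, and $w_t\le2\alpha$.
\end{lem}

\begin{proof}
Since $Y_t\le s_t$ implies $\tau\le t$, we have $F(t,s_t)\le\Lambda_t=s_t+w_t$. This is \eqref{eq:front}.

Let $k(z):=\P(\tau<t\mid Y_t=z)$. Given $Y_t=z$, the law of $Z$ is reweighted by a multiple of $\exp(zZ/t-Z^2/2t)$, so it is stochastically increasing in $z$. The path of $Y$ is then the line from $Z$ to $z$ plus an independent Brownian bridge. Hence $k$ is non-increasing.

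We have $Y_t\ge y$ on $\{t\le\tau\}$. At a jump, \eqref{eq:path} therefore gives
\[
\int_y^{y+x}(1-k(z))h(t,z)\,dz\ge x\qquad\text{for all small }x>0.
\]
Thus $(1-k(y+))h(t,y)\ge1$. It follows that $h(t,y)\ge1$ and that $k\le1-1/h(t,y)$ on $(y,\infty)$. Consequently,
\[
y+w_t=\Lambda_{t-}=\int_\R k(z)h(t,z)\,dz\le F(t,y)+\alpha\bigl(1-1/h(t,y)\bigr),
\]
which proves \eqref{eq:atjump}. The last three claims follow from $h(t,y)\le\alpha/\sqrt{2\pi t}$, from $h(t,y)\le\alpha p_t(y)\le\alpha/|y|$ for $y<0$, and from $\Lambda\le\alpha$.
\end{proof}

The next result is a variant of the no-crossing lemma \cite[Lemma~2.8]{LS} that does not presuppose continuity of the solution.

\begin{lem}[Barriers]\label{lem:barrier}
Let $b$ be continuous and suppose that $\Gamma_t[b]<b_t+w_t$ for all $t\in[0,T]$. Then $s_t<b_t$ for all $t\in[0,T]$.
\end{lem}

\begin{proof}
Suppose not, and let $t\le T$ be the first time with $s_t\ge b_t$. Then $t>0$, since $s_0=-w_0<b_0$. Put $x:=b_t-s_{t-}$. The events $\{\tau<t\}$ and $\{t\le\tau,\,Y_t\le b_t\}$ are disjoint, and on both of them $Y$ reaches $b$ by time $t$. Hence
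\[
\alpha\,\P(t\le\tau,\ Y_t\le s_{t-}+x)\le\Gamma_t[b]-\Lambda_{t-}<b_t+w_t-\Lambda_{t-}=x.
\]
So $x>0$, and the strict inequality between the two ends persists when $x$ is slightly decreased. By \eqref{eq:path} we get $\Delta\Lambda_t<x$, which contradicts $s_t\ge b_t$.
\end{proof}

We shall also use two bounds for the free flow. For $y\in\R$ and $0<u\le t$,
\begin{equation}\label{eq:free}
\Gamma_t[y]\le F(t,y)+2\sqrt t\,h(t,y),\qquad G(u,y)\le G(t,y)+2\sqrt t\,h(t,y).
\end{equation}
Indeed, the reflection principle gives $\Gamma_t[y]-F(t,y)=\alpha\,\E\,\Phi(-|y-Z|/\sqrt t)$. Considering the cases $Z\le y$ and $Z>y$ shows that this quantity also dominates $F(t,y)-F(u,y)$. It is at most $2\sqrt t\,h(t,y)$, because $\Phi(-a)\le\frac12e^{-a^2/2}$ for $a\ge0$.

\subsection{Averting blow-ups}

We first observe that it is enough to avoid blow-ups for a short time.

\begin{lem}[Escape from the origin]\label{lem:escape}
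Let $\delta>0$, and let $\mathcal A$ be a Borel set of paths with $\P(\kappa W\in\mathcal A)>0$. Suppose that $\mathcal A$ is stable under adding non-negative continuous functions that vanish on $[0,\delta/2]$. If every solution of \eqref{eq:path} with $w\in\mathcal A$ is continuous on $[0,\delta]$, then $\pb<1$.
\end{lem}

\begin{proof}
Choose $N>0$ such that $\mathcal A':=\{w\in\mathcal A:\min_{[0,\alpha^2]}w>-N\}$ has positive probability, and let $g(t):=(N+2\alpha)\min\{(2t/\delta-1)^+,1\}$. By the Cameron--Martin theorem, $\mathcal A'+g$ has positive probability. Its paths belong to $\mathcal A$ and exceed $2\alpha$ on $[\delta,\alpha^2]$. By Lemma \ref{lem:front}, they produce no blow-up.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase}(ii)]
Put $M_t:=\max_{u\le t}(-w_u)$. We claim that there is no jump at time $t$ if
\begin{equation}\label{eq:nojump}
M_t+2\sqrt t<H(t).
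\end{equation}
For $H(t)=\infty$ this follows from \eqref{eq:atjump}. Otherwise, \eqref{eq:free} gives, for all $u\le t$,
\[
\Gamma_u[\xi(t)]\le\xi(t)-H(t)+2\sqrt t<\xi(t)+w_u.
\]
Lemma \ref{lem:barrier} yields $s_{t-}\le s_t<\xi(t)$. So $h(t,s_{t-})<1$, and the claim follows from \eqref{eq:atjump}.

Fix $c$ with $\gamma(\alpha)<c<\kappa^{-2}$, and an integer $N$ with $2^{-1/N}\kappa^{-2}>c$. The series in \eqref{eq:gamma} converges, so $m_n\to\infty$. Split $(2^{-n-1},2^{-n}]$ into $N$ intervals whose endpoints have ratio $2^{1/N}$. For large $n$, the reflection principle shows that \eqref{eq:nojump} fails somewhere on $(2^{-n-1},2^{-n}]$ with probability at most
\[
N\exp\bigl(-2^{-1/N}(m_n-2)^2/2\kappa^2\bigr).
\]
This is summable. So, almost surely, \eqref{eq:nojump} holds for all small $t$. For a small enough deterministic $\delta$, Lemma \ref{lem:escape} applies to the set of paths that satisfy \eqref{eq:nojump} on $(0,\delta]$.
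\end{proof}

\subsection{Provoking blow-ups}

The key observation is that a front driven by a rapidly decreasing noise cannot pass continuously through a point where $h$ exceeds one. The constants below do not depend on $\nu_0$ or $\alpha$.

\begin{lem}[Forcing a jump]\label{lem:force}
For every $\theta>1$ and $\eta\in(0,1)$ there are $v>0$ and $\delta\in(0,1)$ with the following property. Suppose that $h(T,y)\ge\theta$, that $s_{(1-\eta)T}>y$, and that
\begin{equation}\label{eq:drift}
w_{t'}-w_t\le\delta\sqrt T-v(t'-t)/\sqrt T\qquad\text{for all }0\le t\le t'\le T.
\end{equation}
Then $\Lambda$ has a jump in $(0,T]$.
\end{lem}

\begin{proof}
By Brownian scaling, which replaces $\alpha$ by $\alpha/\sqrt T$, we may take $T=1$. Suppose that $\Lambda$ is continuous on $[0,1]$. We insist on $v\eta>\delta$, so that $s_1>y$.

On $\{Y_1<s_1\}$ we have $\tau<1$ and $Y_\tau=s_\tau$. The strong Markov property therefore gives the classical first passage identity
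\begin{equation}\label{eq:volterra}
h(1,y)=\int_0^1p_{1-t}(y-s_t)\,d\Lambda_t.
\end{equation}
It holds at every point below $s_1$, since both sides are continuous there.

Let $\tilde s_t:=\Lambda_t-\min_{u\le t}w_u$. This function is continuous and increasing, and $d\Lambda\le d\tilde s$. By \eqref{eq:drift}, we have $0\le\tilde s-s\le\delta$ and $\tilde s_{t'}-\tilde s_t\ge v(t'-t)-2\delta$ for $t\le t'$. Let $t_0\le1-\eta$ be the first time at which $\tilde s\ge y$. Then $v|t-t_0|\le|\tilde s_t-y|+2\delta$ for all $t\in[0,1]$. Put $r:=1-t_0\in[\eta,1]$ and
\[
q(z):=\sup\bigl\{p_{r'}(z'):\ |z'-z|\le\delta,\ \ 0<r'\le1,\ \ v|r'-r|\le|z|+2\delta\bigr\}.
\]
Then \eqref{eq:volterra} gives
\[
\theta\le\int_0^1q(\tilde s_t-y)\,d\tilde s_t\le\int_\R q(z)\,dz.
\]
As $\delta\to0$ and $v\to\infty$, we have $q(z)-p_r(z)\to0$, uniformly over bounded $z$ and $r\in[\eta,1]$. Also $q(z)\le p_1(|z|-1)$ for $|z|\ge2$. Thus $\int q\to1$ uniformly in $r$, and a suitable choice of $v$ and $\delta$ gives a contradiction.
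\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase}(i)]
If $\alpha\nu_0\le\mathrm{Leb}$, then $h(t,y)\le\Phi(y/\sqrt t)<1$, and \eqref{eq:atjump} excludes jumps. Otherwise $h(T,y)>1$ for some $T$ and $y$, because $h(t,z)dz\to\alpha\nu_0$ weakly as $t\downarrow0$. We apply Lemma \ref{lem:force} with $\eta=1/2$. Since $s\ge-w$, its hypotheses hold when $w$ stays in a thin tube around a steeply decreasing line on $[0,T]$. This has positive probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase}(iii)]
Choose $\alpha'<\alpha$ and $c$ with $\kappa^{-2}<c<\gamma(\alpha')$. In this proof $\xi$, $H$ and $m_n$ refer to $\alpha'$, while $h$ and $G$ refer to $\alpha$. Thus $\sum e^{-cm_n^2/2}=\infty$, and we discard the indices with $m_n=\infty$.

\textbf{Step 1.} Pick $T_n\in(2^{-n-1},2^{-n}]$ with $H(T_n)\le(m_n+1)\sqrt{T_n}$. Set $y_n:=\xi(T_n)$ and $\theta:=\alpha/\alpha'$, so that $h(T_n,y_n)=\theta$. For $y\le y_n$ we have $h(T_n,y)\le\theta$ and $G(T_n,y)\le H(T_n)$. By \eqref{eq:free},
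\begin{equation}\label{eq:Gn}
G(t,y)\le(m_n+1+2\theta)\sqrt{T_n}\qquad\text{for }0<t\le T_n,\ y\le y_n.
\end{equation}

\textbf{Step 2.} Fix $\eta\in(0,1/2)$ with $(1-2\eta)^{-2}\kappa^{-2}<c$, and take $v$ and $\delta$ from Lemma \ref{lem:force}. Fix $\zeta\in(0,\eta)$ with $v\zeta\le\delta/4$, and let $v_n:=\max\{v,(m_n+2+2\theta)/(1-2\eta)\}$. Writing $w^n_t:=w_{tT_n}/\sqrt{T_n}$, define
\[
A_n:=\Bigl\{\sup_{t\le\zeta}|w^n_t|\le\tfrac\delta8\Bigr\},\qquad E_n:=\Bigl\{\sup_{\zeta\le t\le1}|w^n_t-w^n_\zeta+v_n(t-\zeta)|\le\tfrac\delta8\Bigr\}.
\]
On $A_n\cap E_n$ we have $|w^n_t+v_n(t-\zeta)^+|\le\delta/4$ on $[0,1]$. This implies \eqref{eq:drift} with $T=T_n$. It also implies $-w^n_{1-\eta}>m_n+1+2\theta$, so $s_{(1-\eta)T_n}>y_n$ by \eqref{eq:front} and \eqref{eq:Gn}. Hence there is a blow-up in $(0,T_n]$ on $A_n\cap E_n$.

\textbf{Step 3.} The Cameron--Martin formula, Jensen's inequality, and the symmetry of the centred tube give
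\[
\P(E_n)\ge c_0e^{-v_n^2/2\kappa^2}\ge c_1e^{-cm_n^2/2},
\]
with $c_0,c_1>0$ independent of $n$. Take $N$ with $2^{1-N}\le\zeta$, and restrict $n$ to a residue class modulo $N$ on which $\sum\P(E_n)=\infty$. The intervals $[\zeta T_n,T_n]$ then do not overlap. So the $E_n$ are independent, and infinitely many of them occur.

The event $A_n$ is independent of $(E_j)_{j\le n}$, and $a:=\P(A_n)>0$ does not depend on $n$. By considering the first $n\ge k$ for which $E_n$ occurs, we get $\P(\bigcup_{n\ge k}A_n\cap E_n)\ge a$ for every $k$. Thus $A_n\cap E_n$ occurs infinitely often with probability at least $a$. By Blumenthal's zero-one law for $W$, this probability is one.
\end{proof}

\section{The size of the blow-up probability}\label{sec:size}

Throughout this section $\rho\in(0,1)$ is fixed, and we keep the notation of Section \ref{sec:prelim}.

\subsection{Starting far from the origin}\label{sec:far}

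Fix $\alpha>0$ and let $X_0=x+Z$, where $x>0$ and $Z\ge0$. Assume that $Z$ does not have a density bounded by $\alpha^{-1}$, since otherwise $\pb=0$. Define $h$, $G$, $\xi$ and $H$ from the law of $Z$. The function $t\mapsto\|h(t,\cdot)\|_\infty$ is continuous, exceeds one for small $t$, and decreases strictly to zero. Let $t_*$ be the time at which it equals one, and put $\xi_*:=\xi(t_*)$ and $H_*:=H(t_*)$.

\begin{thm}[Exact asymptotics]\label{thm:far}
In this setting, with no further assumption on $Z$,
\[
\pb\sim2\,\Phi\Bigl(-\frac{x+H_*}{\kappa\sqrt{t_*}}\Bigr)\qquad\text{as }x\to\infty.
\]
\end{thm}

For $Z=0$ we have $t_*=\alpha^2/2\pi$, $\xi_*=0$ and $H_*=-\alpha/2$, which gives \eqref{eq:dirac1} by scaling. The right-hand side above is the probability that $w:=x+\kappa W$ reaches $-H_*$ before time $t_*$. When that happens, it typically happens just before $t_*$, and the region $\{h>1\}$ is about to vanish. The main point is to show that this small region still produces a jump with probability close to one.

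\begin{proof}
Write $A:=(x+H_*)/\kappa$. The constants $c,C>0$ do not depend on $x$ and may change from line to line. We use throughout that $\partial_th$, $\partial_tG$ and $\partial_y^2G$ are bounded on $[t_*/2,\infty)\times\R$. Step 1 proves the upper bound, and Steps 2 to 5 prove the lower bound.

\textbf{Step 1.} Suppose that $\Lambda$ jumps at time $t$, and put $y:=s_{t-}$. By Lemma \ref{lem:front}, $t\le t_*$ and $y\ge-\alpha$. If $t\ge t_*/2$, then
\[
1\le h(t,y)\le h(t_*,y)+C(t_*-t)\le1+C(t_*-t),
\]
so \eqref{eq:atjump} gives $-w_t\ge G(t_*,y)-C(t_*-t)$. For $y\ge\xi_*$ we have $G(t_*,y)\ge H_*$. The function $1-h(t_*,\cdot)$ is real analytic, positive on $[-\alpha,\xi_*)$, and zero at $\xi_*$. It is therefore decreasing just to the left of $\xi_*$. For $y<\xi_*$, it follows that
\[
H_*-G(t_*,y)=\int_y^{\xi_*}(1-h(t_*,z))\,dz\le C(1-h(t_*,y))\le C(t_*-t).
\]
We conclude that $-W_t\ge A-C(t_*-t)$. After enlarging $C$, this also holds if $t<t_*/2$, because $w_t\le2\alpha$ at a jump. The Bachelier--Levy formula for crossing a line now gives
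\[
\pb\le\Phi\Bigl(-\frac A{\sqrt{t_*}}\Bigr)+e^{-2C(A-Ct_*)}\Phi\Bigl(-\frac{A-2Ct_*}{\sqrt{t_*}}\Bigr)\sim2\,\Phi\Bigl(-\frac A{\sqrt{t_*}}\Bigr).
\]

\textbf{Step 2.} Let $T$ be the first time at which $-w=H_*$, so that $\P(T\le t)=2\Phi(-A/\sqrt t)$. Put $\delta:=t_*-T$. Given $T<t_*$, the probability that
\begin{equation}\label{eq:delta}
x^{-3}\le\delta\le x^{-1}
\end{equation}
tends to one. From now on we condition on a value of $T$ satisfying \eqref{eq:delta}. All estimates will be uniform in this value.

The function $G(t_*,\cdot)$ is analytic and increasing, with a critical point at $\xi_*$. Hence $G(t_*,\xi_*+z)-H_*=az^n+O(z^{n+1})$ for some $a>0$ and some odd $n\ge3$. Taylor's formula and the heat equation give
\[
G(T,\xi_*+\sqrt\delta\,z)-H_*=a\,\delta^{n/2}\bigl(\mathrm{He}_n(z)+O(\sqrt\delta)\bigr)
\]
locally uniformly in $z$, where $\mathrm{He}_n$ is the probabilists' Hermite polynomial. It has $n$ simple real zeros, so we can fix $z_1<z_2$ with $\mathrm{He}_n(z_1)>0>\mathrm{He}_n(z_2)$. Set
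\[
y_2:=\xi_*+\sqrt\delta\,z_2,\qquad V:=\max_{y\le y_2}G(T,y)-H_*.
\]
For large $x$ we have $c\delta^{n/2}\le V\le G(t_*,y_2)-H_*+C\delta\le C\delta$. Thus
\begin{equation}\label{eq:V}
G(T,y_2)<H_*\qquad\text{and}\qquad cx^{-3n/2}\le V\le Cx^{-1}.
\end{equation}
The maximum is attained at some $y_1\in[H_*,y_2)$, and $\partial_yG(T,y_1)=0$.

\textbf{Step 3.} Fix $\eps\in(0,1/4)$. Let $T'$ and $T''$ be the first times at which $-w$ equals $H_*+(1-\eps)V$ and $H_*+(1+\eps)V$, respectively. Consider the conditions
\begin{gather}
T''-T\le V^{3/2},\label{eq:E1}\\
-w_t\ge H_*+V/2\quad\text{for }t\in[T',T''],\label{eq:E2}\\
w_t-w_{T'}\ge x^{1/4}(T'-t)^{2/3}\quad\text{for }t\in[0,T'].\label{eq:E3}
\end{gather}
We show that they hold together with probability at least $1-4\eps-o(1)$. The law of $(T''-T)/V^2$ is fixed and $V\to0$, which takes care of \eqref{eq:E1}. By gambler's ruin, \eqref{eq:E2} has probability $(1-2\eps)/(1+2\eps)\ge1-4\eps$.

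Since $r\mapsto r^{2/3}$ is subadditive, it suffices to check \eqref{eq:E3} on $[T,T']$, and to check it on $[0,T]$ with $T$ in place of $T'$. We use two standard facts \cite{RY}. A Brownian motion reversed from a first passage time is a three-dimensional Bessel process run until a last passage time, and it is a Bessel bridge given the duration. Also, a three-dimensional Brownian motion $\mathbf B$ satisfies $|\mathbf B_u|/u^{2/3}\to\infty$ almost surely as $u\downarrow0$, by the Dvoretzky--Erd\H{o}s test.

By these facts and scaling, the infimum of $(w_t-w_{T'})/(T'-t)^{2/3}$ over $[T,T')$ is $V^{-1/3}$ times a strictly positive random variable of fixed law. This suffices, as $V^{-1/3}\ge cx^{1/3}$.

On $[0,T]$, the process $r\mapsto(w_{T-r}-w_T)/\kappa$ has the law of $|\mathbf b_r+(Ar/T)\mathbf e|$, where $\mathbf e$ is a unit vector and $\mathbf b$ is a three-dimensional Brownian bridge of duration $T$. For $r\ge T/2$ this is at least $A/2-\sup|\mathbf b|$, which is of order $x$. For $r\le T/2$, write $\mathbf b_r=(1-r/T)\mathbf B_u$ with $u=rT/(T-r)\ge r$. Then
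\[
\inf_{0<r\le T/2}\frac{|\mathbf b_r+(Ar/T)\mathbf e|}{r^{2/3}}\ge\frac12\inf_{u>0}\frac{|\mathbf B_u+(Au/T)\mathbf e|}{u^{2/3}}\overset{d}{=}\frac12\Bigl(\frac AT\Bigr)^{1/3}\inf_{u>0}\frac{|\mathbf B_u+u\mathbf e|}{u^{2/3}}.
\]
The last infimum is almost surely positive, so the right-hand side is of order $x^{1/3}$. Hence \eqref{eq:E3} holds with probability tending to one.

\textbf{Step 4.} Fix a path $w$ satisfying \eqref{eq:E1}--\eqref{eq:E3}, with $x$ large. We claim that $s_{T'}<y_1$. Set $\lambda:=x^{1/9}$ and
\[
b_t:=y_1-\lambda(T'-t)^{1/3},\qquad t\in[0,T'].
\]
By Lemma \ref{lem:barrier}, it is enough to prove that $\Gamma_t[b]<b_t+w_t$. For $t\le t_*/2$, \eqref{eq:E3} gives $b_t+w_t\ge cx^{1/4}-C\lambda>\alpha$, as required.

Now let $t\in[t_*/2,T']$ and $r:=T'-t$. The desired inequality reads $D_t<G(t,b_t)+w_t$, where
\[
D_t:=\Gamma_t[b]-F(t,b_t)=\alpha\,\P\bigl(Y_t>b_t\text{ and }Y_{t-u}\le b_{t-u}\text{ for some }u\in(0,t]\bigr).
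\]
Since $y_1$ is a critical point, $G(t,b_t)\ge H_*+V-C|t-T|-C\lambda^2r^{2/3}$. Using \eqref{eq:E1} and \eqref{eq:E3}, we obtain
\begin{equation}\label{eq:margin}
G(t,b_t)+w_t\ge\eps V-CV^{3/2}+(x^{1/4}-C\lambda^2)r^{2/3}\ge\tfrac12\eps V+r^{2/3}.
\end{equation}

To bound $D_t$, put $u_0:=\min\{r,t_*/4\}$, and note that
\[
b_t-b_{t-u}\ge\frac{\lambda u}{3(r+u)^{2/3}}.
\]
If the event defining $D_t$ occurs with $u\ge u_0$, then $r\le Cu$, and so $B_t-B_{t-u}\ge c\lambda u^{1/3}$. The supremum of $|B_t-B_{t-u}|/u^{1/3}$ over $u\le t$ has Gaussian tails, uniformly in $t\le2t_*$. This case therefore has probability at most $Ce^{-c\lambda^2}$.

If the event occurs with $u\le u_0$, put $\beta:=\lambda/(5r^{2/3})$. Then
\[
0<Y_t-b_t\le S:=\sup_{0\le u\le u_0}(B_t-B_{t-u}-\beta u).
\]
The variable $Y_{t-u_0}$ is independent of $(S,B_t-B_{t-u_0})$, and its density is bounded by $C$ because $t-u_0\ge t_*/4$. This case therefore has probability at most $C\,\E S\le C/\beta$. Altogether,
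\[
D_t\le Ce^{-c\lambda^2}+Cr^{2/3}/\lambda.
\]
By \eqref{eq:V}, this is strictly less than the right-hand side of \eqref{eq:margin} for large $x$. The claim follows.

\textbf{Step 5.} For $t\in[T',T'']$, we have by \eqref{eq:V}, \eqref{eq:E1} and \eqref{eq:E2} that
\[
G(t,y_2)\le H_*+CV^{3/2}<-w_t.
\]
So \eqref{eq:front} shows that $s_t\ne y_2$ on this interval. On the other hand,
\[
\max_{y\le y_2}G(T'',y)\le H_*+V+CV^{3/2}<-w_{T''},
\]
so $s_{T''}>y_2$. Since $s_{T'}<y_1<y_2$, the front must jump over $y_2$. We have shown that $\pb\ge(1-4\eps-o(1))\,\P(T<t_*)$, and $\eps$ was arbitrary.
\end{proof}

\subsection{Strong feedback}

In the opposite regime, the probability of avoiding a blow-up decays faster than any power of $\alpha$. Its leading order does not depend on the initial law.

\begin{thm}[Log-normal decay]\label{thm:strong}
Fix an initial law $\nu_0$ supported on $(a,\infty)$ for some $a>0$. Then
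\[
\lim_{\alpha\to\infty}\frac{\log(1-\pb)}{\log^2\alpha}=-\frac1{4\kappa^2}.
\]
\end{thm}

By scaling, this gives \eqref{eq:dirac2}. The proof identifies a curve above which the common noise has to stay. The cost of staying there is then computed by the usual Cameron--Martin estimates.

\begin{proof}
Here $Z=X_0$ and $w=\kappa W$. Fix $\eps\in(0,1/2)$, and put
\[
\ell:=\log\alpha,\qquad u(t):=\log(\alpha^2/t),\qquad\psi(t):=\sqrt{t\,u(t)},\qquad\psi(0):=0.
\]
The function $\psi$ is increasing and concave on $[0,\alpha^2/e]$, and $\psi'^2=(u-1)^2/(4tu)$. Hence, for $0<t_1<t_2\le\alpha^2/e$,
\begin{equation}\label{eq:energy}
\int_{t_1}^{t_2}\psi'(t)^2dt=\tfrac18\bigl(u(t_1)^2-u(t_2)^2\bigr)+O(u(t_1)).
\end{equation}
In both steps we write $\|g\|^2:=\int_0^Tg'(t)^2dt$.

\textbf{Step 1.} For the lower bound, let $T:=\alpha^2/2\pi$ and $b:=a-(1+\eps)\psi$. For $y\le b_t$ we have $h(t,y)\le\alpha p_t(\psi(t))=(2\pi)^{-1/2}<1$. By Lemma \ref{lem:front}, there is no blow-up if $s<b$ on $[0,T]$.

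Put $q:=(1+\eps)^2$. On $[tq^{-j-1},tq^{-j}]$ we have $(a-b)^2\ge tq^{-j}\log(\alpha^2q^{j+1}/t)$. Applying the reflection principle on each of these intervals gives
\[
\Gamma_t[b]\le\alpha\sum_{j\ge0}(\alpha^2q^{j+1}/t)^{-1/2}=\sqrt t/\eps.
\]
By Lemma \ref{lem:barrier}, there is thus no blow-up if $w>g-a/2$ on $[0,T]$, where
\[
g(t):=\bigl((1+\eps)\psi(t)+\sqrt t/\eps-a/2\bigr)^+.
\]
For large $\alpha$, the function $g$ vanishes on $[0,\ell^{-2}]$. So \eqref{eq:energy} gives $\|g\|^2\le(\frac12(1+\eps)^2+o(1))\ell^2$.

The event $E:=\{\min_{[0,T]}\kappa W>-a/2\}$ has probability at least $c/\alpha$, whereas $\int_0^Tg'dW$ exceeds $2\sqrt\ell\,\|g\|$ with probability at most $\alpha^{-2}$. The Cameron--Martin formula therefore yields
\[
1-\pb\ge\E\Bigl[\one_E\exp\Bigl(-\frac1\kappa\int_0^Tg'dW-\frac{\|g\|^2}{2\kappa^2}\Bigr)\Bigr]\ge\exp\Bigl(-\frac{(1+\eps)^2+o(1)}{4\kappa^2}\,\ell^2\Bigr).
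\]

\textbf{Step 2.} For the upper bound, let $T:=\alpha^{2-\eps}$, and fix $m$ with $\nu_0([0,m])\ge1/2$. Then
\[
G(t,y)\le y-\tfrac\alpha2\,\Phi\bigl((y-m)/\sqrt t\bigr).
\]
Suppose that there is no blow-up and that $w<\alpha/4-m$ on $[0,T]$. The latter fails with probability at most $\exp(-c\alpha^\eps)$. By \eqref{eq:front}, the front does not take the value $m$ on $[0,T]$. Since it is continuous and starts at zero, $s<m$ on $[0,T]$.

For $t\le T$ we have $u=u(t)\ge\eps\ell$. Hence, for large $\alpha$,
\[
\tfrac\alpha2\,\Phi\bigl(-(1-\eps)\sqrt u\bigr)\ge\alpha\sqrt u\,e^{-u/2}=\psi(t).
\]
By considering $y$ on either side of $m-(1-\eps)\psi(t)$, we see that $G(t,y)\le m-(1-\eps)\psi(t)$ for all $y\le m$. Since $\psi(1)\to\infty$, \eqref{eq:front} now gives
\begin{equation}\label{eq:above}
w_t\ge(1-2\eps)\psi(t)\qquad\text{for }t\in[1,T].
\end{equation}

This time let $g$ be the continuous function with $g(0)=0$ that is linear on $[0,1]$, equal to $\psi$ on $[1,T]$, and constant afterwards. It is concave, so $-dg'$ is a positive measure supported on $[1,T]$. Integration by parts shows that \eqref{eq:above} implies $\int_0^Tg'dw\ge(1-2\eps)\|g\|^2$. This has probability at most $\exp(-(1-2\eps)^2\|g\|^2/2\kappa^2)$. By \eqref{eq:energy}, $\|g\|^2=\frac18(4-\eps^2)\ell^2+O(\ell)$. Letting $\eps\downarrow0$ in both steps completes the proof.
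\end{proof}

\section{A counterexample and a remark on existence}\label{sec:counter}

\subsection{An exceptional feedback parameter}

It is natural to expect Theorem \ref{thm:phase}(iii) to hold whenever $\rho>\rho_c(\alpha)$. This can fail for all correlations at once.

\begin{thm}[The left limit is needed]\label{thm:counter}
There are a law $\nu_0$ with bounded density and an admissible $\alpha$ such that $\rho_c(\alpha)=0$, and yet $\pb<1$ for every $\rho\in(0,1)$.
\end{thm}

The idea is to let $h$ exceed one by so little that the mass absorbed at the very beginning removes the excess. We first do this on a single scale. Write $P_t$ for convolution with $p_t$.

\begin{lem}[A fragile profile]\label{lem:block}
For every $\eps\in(0,\frac1{100}]$ there are a Borel function $f:\R\to[0,1.1]$ and numbers $2<R<K$, $u\in(0,\eps)$ and $\eta>0$ such that:
\begin{itemize}
\item[(a)] $f=0$ on $(-\infty,0]$, $0.4\le f\le0.6$ on $(0,2]$, and $f=1/2$ on $(K,\infty)$;
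\item[(b)] $P_1f(R)>1$, and $y-\int_{-\infty}^yP_1f\le3$ for all $y\le R$;
\item[(c)] $P_{\eps-u}\bigl(\one_{(-\sqrt u/\eps,\infty)}P_uf\bigr)\le1-\eta$ on $\R$.
\end{itemize}
\end{lem}

\begin{proof}
Let $k$ be a large even integer. Put $d:=k^{-2/3}$, $R:=2d^{-1}\log k$ and $u:=R^{-2}$. Note that $e^{dR}=k^2$, $kd=o(R)$ and $R=o(k)$. Consider the signed measure
\[
\omega:=\sum_{j=0}^kc_j\delta_{jd},\qquad c_j:=\binom kj(-k^{-2})^je^{j^2d^2/2\eps}.
\]
We have $c_0=1$, and $|c_j|\le(e/k)^j$ for large $k$ because $kd^2\to0$. The binomial theorem gives
\begin{equation}\label{eq:omega}
P_\eps\omega(y)=p_\eps(y)\bigl(1-e^{d(y/\eps-R)}\bigr)^k\ge0.
\end{equation}
Convolving with $p_{1-\eps}$, we get
\[
P_1\omega(R+z)=p_1(R+z)\,\E\bigl(1-e^{d(z+\mathcal N)}\bigr)^k,
\]
where $\mathcal N$ is a centred Gaussian of variance $(1-\eps)/\eps$. Since $|1-e^a|\le e^{2|a|-1}$, $p_1(R+z)\le p_1(R)e^{-Rz}$ and $k^2d^2=o(k)$, it follows that
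\begin{equation}\label{eq:tiny}
\int_{-2}^\infty P_1\omega(R+z)\,dz\le p_1(R)e^{-k+o(k)}\int_{-2}^\infty e^{-Rz+2kd|z|}dz=p_1(R)e^{-k+o(k)}.
\end{equation}

Let $\varphi_0:=\one_{(-\infty,0]}+\frac12\one_{(0,2]}$ and $\varphi:=(\omega*\varphi_0)/\omega(\R)$. Then $\varphi=1$ on $(-\infty,0]$ and $\varphi=0$ on $(R,\infty)$. Moreover, $\varphi-\varphi_0\to0$ in $L^1$ and in $L^\infty$ as $k\to\infty$. Define
\[
f:=1-\varphi+e^{-k/2}\one_{(1,2]}-\tfrac12\one_{(K,\infty)},
\]
where we take first $k$ and then $K$ large. Then $0\le f\le1.1$, and (a) holds. By \eqref{eq:tiny},
\[
P_1f(R)-1\ge p_1(R)\bigl(e^{-k/2}-e^{-k+o(k)}\bigr)-\Phi(R-K)>0.
\]
Also $y-\int_{-\infty}^yf\le2+(y-K)^+$, and applying $P_1$ gives the rest of (b).

The function in (c) equals $P_\eps f-g$, where $g:=P_{\eps-u}(\one_{(-\infty,-\sqrt u/\eps]}P_uf)\ge0$. For $y\le2$, (a) gives $P_\eps f(y)\le0.85$. For $y\ge R$, \eqref{eq:omega} gives $P_\eps\omega\ge p_\eps$ on $[R-2,\infty)$, so $P_\eps\varphi(y)\ge\frac13P_\eps\one_{(1,2]}(y)$. Hence $P_\eps f(y)\le1-\frac12\Phi((R-K)/\sqrt\eps)$ there.

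Finally, let $2\le y\le R$. By \eqref{eq:omega}, $P_\eps f(y)\le1+e^{-k/2}p_\eps(y-2)$. By (a), the integral of $P_uf$ over $[-1,-\sqrt u/\eps]$ is at least $c\sqrt u=c/R$, where $c>0$ depends only on $\eps$. Since $u(y+1)^2$ is bounded, we get
\[
g(y)\ge cR^{-1}p_{\eps-u}(y+1)\ge e^{-O(R)}p_\eps(y-2)\ge2e^{-k/2}p_\eps(y-2).
\]
So $P_\eps f-g\le1-e^{-k/2}p_\eps(R)$ on $[2,R]$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
\textbf{Step 1.} For $n\ge1$, let $f_n,R_n,K_n,u_n,\eta_n$ be given by Lemma \ref{lem:block} for $\eps_n:=2^{-n}/100$. Take a sequence $1=r_0>r_1>\dots$ tending to zero, and put $a_n:=\sqrt{r_nr_{n-1}}$. Define $f(y):=f_n(y/r_n)$ on $(a_{n+1},a_n]$, and $f:=0$ elsewhere. Let $\alpha:=\int f$ and $\nu_0(dy):=\alpha^{-1}f(y)dy$, so that $h(t,\cdot)=P_tf$.

The functions $f(r_n\,\cdot)$ and $f_n$ differ by at most $1.1$, and only on $(0,a_{n+1}/r_n]$ and $(a_n/r_n,\infty)$. Below we repeatedly require $r_{n+1}/r_n$ and $r_n/r_{n-1}$ to be small in terms of the $n$th profile. Each ratio is subject to finitely many such requirements, so they can all be met.

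In this way, (b) gives $h(r_n^2,R_nr_n)>1$ and $H(r_n^2)\le4r_n$. Thus $m_j\le4$ for infinitely many $j$, and $\rho_c(\alpha)=0$. Likewise, (a) gives $\int_0^{r_n}f\le\frac23r_n$, so $\alpha$ is admissible.

\textbf{Step 2.} Put $t_n:=\eps_nr_n^2$. For $n\ge2$, we claim that there is no jump in $(t_n,t_{n-1}]$ if
\begin{equation}\label{eq:good}
w_{u_nr_n^2}\le r_n\sqrt{u_n}/\eps_n\qquad\text{and}\qquad\min_{[0,t_{n-1}]}w\ge-r_{n-1}/5.
\end{equation}
For $t\le t_{n-1}$ we have $\Gamma_t[r_{n-1}]\le\frac23r_{n-1}+1.1\,\E|B_t|<\frac45r_{n-1}$. Hence $s_t<r_{n-1}$, by Lemma \ref{lem:barrier}.

Let $t\in(t_n,t_{n-1}]$. Since $s\ge-w$, the measure $\alpha\P(t\le\tau,\,Y_t\in\cdot\,)$ has a density bounded by
\[
Qf:=P_{t-u_nr_n^2}\bigl(\one_{(-r_n\sqrt{u_n}/\eps_n,\infty)}P_{u_nr_n^2}f\bigr).
\]
By \eqref{eq:path}, it suffices to prove that $Qf(y)<1$ for $y\le r_{n-1}$.

Let $g_n$ equal $f$ on $(-\infty,a_n]$ and $1/2$ on $(a_n,\infty)$. Then $Qf\le Qg_n+P_t(f-g_n)^+$. Taking $a_n>K_nr_n$, the function $g_n(r_n\,\cdot)$ agrees with $f_n$ outside $(0,a_{n+1}/r_n]$. So (c), (a) and the maximum principle give
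\[
Qg_n\le\min\bigl\{1-\eta_n/2,\ \tfrac12+P_t\one_{[0,K_nr_n]}\bigr\}.
\]
The function $(f-g_n)^+$ vanishes on $(-\infty,a_n]$. It is at most $0.1$ on $(a_n,2r_{n-1}]$, and at most $0.6$ everywhere. Hence $P_t(f-g_n)^+(y)<1/4$, and we are done if $P_t\one_{[0,K_nr_n]}(y)\le1/4$. Otherwise, $\sqrt t\le2K_nr_n$ and $y\le3K_nr_n$. In that case $P_t(f-g_n)^+(y)<\eta_n/2$, provided $a_n/r_n$ is large. This proves the claim.

\textbf{Step 3.} The probability that \eqref{eq:good} fails is at most
\[
\Phi\bigl(-1/(\kappa\eps_n)\bigr)+2\,\Phi\bigl(-1/(5\kappa\sqrt{\eps_{n-1}})\bigr),
\]
which is summable for every $\kappa$. For large $N$, the set of paths satisfying \eqref{eq:good} for all $n>N$ therefore has positive probability. Lemma \ref{lem:escape} applies to it with $\delta=t_N$, and so $\pb<1$.
\end{proof}

\subsection{Existence for general initial laws}\label{sec:exist}

The existence results in \cite{LS,LS24} place assumptions on $\nu_0$. For our notion of solution, the lattice construction used in \cite{LS24} works for any law and any admissible $\alpha$. We recall it to show that the theorems above are not vacuous.

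Fix $w$. The increasing c\`adl\`ag functions $\Lambda:[0,\infty)\to[0,\alpha]$ form a complete lattice, and $\Lambda\mapsto\Gamma[\Lambda-w]$ is a monotone map of this lattice into itself. By Tarski's theorem it has a least fixed point $\Lambda$, and $\Lambda\le\Lambda'$ whenever $\Gamma[\Lambda'-w]\le\Lambda'$.

Set $\Lambda_{0-}:=0$, and suppose that $\alpha\P(t\le\tau,\,Y_t\le s_{t-}+x)<x$ for some $t\ge0$ and $x<\Delta\Lambda_t$. Let $\Lambda'$ equal $\Lambda_{t-}+x$ on $[t,t+\delta)$ and $\Lambda$ elsewhere. By right-continuity, $\Gamma[\Lambda'-w]\le\Lambda'$ for small $\delta$, which contradicts minimality. Hence \eqref{eq:path} holds, and the case $t=0$ gives $\Lambda_0=0$ by admissibility.

Finally, $\{w:\Lambda_t<c\}$ is the projection of the Borel set of pairs $(w,\Lambda')$ with $\Gamma[\Lambda'-w]\le\Lambda'$ and $\Lambda'_t<c$. So $\Lambda_t$ is a universally measurable function of the common noise, and we obtain a solution of \eqref{MV} satisfying \eqref{eq:min}.

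\end{document}
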